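\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{CorD}{Corollary D}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}

\title[McKay bijections compatible with restriction]{McKay bijections for symmetric groups that are compatible with restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a Sylow $p$-subgroup of $\fS_n$. For $p=3$ and every $n$, we construct an explicit bijection between the irreducible characters of $p'$-degree of $\fS_n$ and of $\NB_{\fS_n}(P)$ which sends each character to a constituent of its restriction. The construction extends to all $3$-blocks. For arbitrary primes we prove that, once $n$ exceeds an absolute constant, a bijection with this property exists if and only if $p\neq n$. We also prove a version of the latter result for blocks.
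\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a Sylow $p$-subgroup of a finite group $G$, and write $\Irr_{p'}(G)$ for the set of irreducible characters of $G$ whose degree is prime to $p$. The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS}, says that there is a bijection $\Phi\colon\Irr_{p'}(G)\to\Irr_{p'}(\NB_G(P))$. Alperin's refinement asks for a bijection $\Irr_0(B)\to\Irr_0(b)$ between the height zero characters of a $p$-block $B$ and of its Brauer correspondent $b$. For symmetric groups both statements are due to Olsson \cite{O}. We call such a bijection \emph{compatible with restriction} if $\Phi(\chi)$ is always a constituent of the restriction of $\chi$.

For $\fS_n$ and $p=2$, compatible bijections were found in \cite{GKNT}, and for all $2$-blocks in \cite{GMT}. For $p=3$, Giannelli, Tent and Tiep \cite[Theorems A and 4.14]{GTT} constructed a canonical McKay bijection. They proved that it is compatible with restriction when no ternary digit of $n$ equals $2$, that is, for a set of integers of density zero. It is not compatible when $n=6$. Giannelli \cite[Remark 5.4]{G2} leaves the case $p=3$ open, and points out that compatible bijections can fail to exist for $p\geq5$. (For restriction to $P$ itself, see \cite{G1,GL1,GL2}.)

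Our first result settles the case $p=3$, for all $n$ and all blocks.

\begin{thmA}
Let $B$ be a $3$-block of $\fS_n$ with Brauer correspondent $b$. There is an explicit bijection $\Irr_0(B)\to\Irr_0(b)$ which is compatible with restriction. In particular, every symmetric group has a McKay bijection for the prime $3$ which is compatible with restriction.
\end{thmA}

These bijections are given by a choice-free rule. They commute with Galois automorphisms and, for $n\neq6$, with the automorphisms of $\fS_n$ that normalize the defect group. For $n=6$ no compatible bijection has the last property (Example~\ref{ex:6}).

The main step is the next theorem. Here $\cP(e,\gamma,a)$ is the set of partitions with $e$-core $\gamma$ and $e$-weight $a$.

\begin{thmB}
Let $e\geq3$ be odd and let $\gamma$ be an $e$-core. There is an explicit bijection $\lambda\mapsto\lambda^*$ from $\cP(e,\gamma,2)$ onto the set of irreducible characters of $\fS_e\wr\fS_2$ that lie over a product of two hook characters, such that $\lambda^*$ is a constituent of the restriction of the skew character $\chi^{\lambda/\gamma}$.
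\end{thmB}

If $p\geq5$, then $\fS_p$ has no compatible McKay bijection, because $\chi^{(p-1,1)}$ and $\chi^{(2,1^{p-2})}$ restrict to the same irreducible character of the Sylow normalizer. Our second main result shows that, apart from finitely many pairs $(n,p)$, this is the only failure.

\begin{thmC}
There is an absolute constant $c$ such that the following hold for every prime $p$.
\begin{enumerate}[\rm(i)]
\item If $B$ is a $p$-block of a symmetric group, of weight $w\geq2$ with $pw\geq c$, then there is a bijection $\Irr_0(B)\to\Irr_0(b)$ which is compatible with restriction.
\item If $n\geq c$, then $\fS_n$ has a McKay bijection for $p$ which is compatible with restriction if and only if $p\neq n$.
\end{enumerate}
\end{thmC}

Further exceptions do exist: there is no compatible bijection for $(n,p)=(6,5)$ or $(7,5)$ (Example~\ref{ex:5}). We have not computed $c$, and we do not determine the finite list of exceptions. For $p\geq5$ our bijections come from a matching argument and are not canonical. The proof builds on the work of Giannelli and Law \cite{GL1,GL2} on restriction to Sylow subgroups.

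Giannelli \cite[Conjecture B]{G2} conjectured that every block admits a bijection $\Phi\colon\Irr_0(B)\to\Irr_0(b)$ with $\Phi(\chi)(1)\leq\chi(1)$ for all $\chi$. For symmetric groups, his methods cover the blocks of maximal defect. Our results apply to blocks with arbitrary cores.

\begin{CorD}
Giannelli's conjecture holds for all $3$-blocks of symmetric groups, and for all their $p$-blocks of weight $w$ with $pw\geq c$.
\end{CorD}

\section{Preliminaries}

\subsection{Skew characters and hooks}\label{s:skew}
We refer to \cite{JK} and \cite[Chapter 7]{S} for background. We identify partitions and skew diagrams with their characters. A character \emph{lies over} an irreducible character $\psi$ of a subgroup if $\psi$ is a constituent of its restriction. The symbol $\subseteq$ denotes inclusion of diagrams, and $H^m_l=H_l$ is the hook $(m-l,1^l)$.

We use the following consequences of the Littlewood--Richardson rule freely.
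\begin{enumerate}[(a)]
\item A partition $\nu$ lies over $\kappa\times\sigma$ for some $\sigma$ if and only if $\kappa\subseteq\nu$. The restriction of $\lambda/\gamma$ to a Young subgroup with two factors is the sum of the $\kappa/\gamma\times\lambda/\kappa$, over all $\kappa$ of the appropriate size.
\item Sorting the rows of $\lambda/\gamma$ by length gives a constituent of $\lambda/\gamma$. So does sorting the columns.
\item A skew diagram has a hook constituent if and only if it has at most one box on each diagonal. If it then has $l+1$ non-empty rows, $H_l$ is a constituent.
\end{enumerate}

For a character $\theta$ of a group $G$, let $\tilde\theta$ be the extension of $\theta^{\times f}$ to $G\wr\fS_f$ in which $\fS_f$ permutes the tensor factors. The hook $H^m_l$ is the $l$-th exterior power of the standard module $V_m$, and $V_{ef}$ restricts to $\fS_e\wr\fS_f$ as $V_f\oplus V_e^{\oplus f}$. Hence
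\begin{gather}
\big\langle H^{ef}_l\downarrow,\ H^e_{l_1}\times\cdots\times H^e_{l_f}\big\rangle=\binom{f-1}{l-l_1-\cdots-l_f},\label{e:hook1}\\
H^{ef}_{fi+x}\ \text{ lies over }\ \tilde H^e_i\cdot(\sgn^iH^f_x)\qquad(0\leq x<f).\label{e:hook2}
\end{gather}

\subsection{The abacus}
A partition $\lambda$ has \emph{beads} at the integers $\lambda_i-i$ ($i\geq1$) and \emph{gaps} elsewhere. Moving a bead from $b$ to a gap $b+h$ adds a rim hook which meets the diagonals $b+1,\dots,b+h$. Its leg and arm lengths are the numbers of beads and of gaps strictly between $b$ and $b+h$.

Let $\gamma$ be an $e$-core, and let $b_0>b_1>\dots>b_{e-1}$ be the largest beads in the residue classes modulo $e$. The move $b_l\to b_l+e$ passes exactly $l$ beads. So $\gamma$ has exactly one addable rim $e$-hook of each leg length (a special case of \cite{B}). Since $\gamma$ is also an $ae$-core, the same holds for rim $ae$-hooks. We write $\gamma[l]\in\cP(e,\gamma,a)$ for the result of adding the one of leg length $l$.

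The $e$-quotient identifies $\cP(e,\gamma,a)$ with the set of $e$-tuples of partitions of total size $a$. By a row or column of the quotient we mean one of any of its components.

\subsection{Sylow normalizers and blocks}\label{s:norm}
Let $p$ be odd. Let $P_m$ be a Sylow $p$-subgroup of $\fS_m$, let $N_m$ be its normalizer, and put $Y_m=\Irr_{p'}(N_m)=\Irr(N_m/P_m')$. The following facts are well known; see \cite{O,G1}.

The group $F=N_p=\FF_p\rtimes\FF_p^\times$ is sharply $2$-transitive on $\FF_p$. It has $p-1$ linear characters and one further irreducible character $\rho$. For $e=p^k$ we have $N_e=P_e\rtimes T$ with $T=(\FF_p^\times)^k$. Recursively, $N_{pe}=(P_e^{\,p}\rtimes T)\rtimes F\leq N_e\wr F$, with $T$ embedded diagonally. Thus $N_e/P_e'\cong F^k$, where the last factor is the top group. In particular $|Y_e|=e$.

Write a linear character of $P_e$ as $\phi=(\phi_1,\dots,\phi_k)$ with $\phi_i\in\Irr(\FF_p)$. Its stabilizer $T_\phi$ in $T$ is the product of the factors with $\phi_i=1$. The members of $Y_e$ over $\phi$ correspond to the characters $\xi$ of $T_\phi$. The multiplicity of such a member in a module is the dimension of the subspace on which $P_e$ acts by $\phi$ and $T_\phi$ acts by $\xi$.

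Let $B$ be the $p$-block with core $\gamma$ and weight $w$, and write $pw=\sum_{k\geq1}a_kp^k$ with $0\leq a_k<p$. The normalizer of a defect group of $B$ is $\fS_{|\gamma|}\times N_{pw}$, where $N_{pw}=\prod_kN_{p^k}\wr\fS_{a_k}$. Moreover
$$\Irr_0(b)=\{\gamma\}\times Y_{pw},\qquad Y_{pw}=\prod_kY_{a_kp^k}.$$
The members of $\Irr_0(B)$ correspond bijectively, by taking the last term, to the chains
$$\gamma=\gamma^1\subseteq\gamma^2\subseteq\cdots,\qquad\gamma^{k+1}\in\cP(p^k,\gamma^k,a_k).$$
We call the non-empty diagrams $\gamma^{k+1}/\gamma^k$ the \emph{layers}. Taking the union over the blocks with $|\gamma|<p$ gives $\Irr_{p'}(\fS_n)$ on one side and $Y_n$ on the other.

A family $(\chi_x)_{x\in X}$ of characters of $\fS_m$ \emph{can be matched} if there is a bijection $X\to Y_m$ such that each $\chi_x$ lies over the image of $x$. For $e=p^k$ and $1\leq a<p$ we have $|\cP(e,\gamma,a)|=|Y_{ae}|$. We call $(e,a)$ \emph{good} if $(\lambda/\gamma)_{\lambda\in\cP(e,\gamma,a)}$ can be matched for every $e$-core $\gamma$. Matching one layer at a time and using (a), we obtain the following.

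\begin{lemma}\label{l:layers}
If $(p^k,a_k)$ is good whenever $a_k\neq0$, then there is a bijection $\Irr_0(B)\to\Irr_0(b)$ which is compatible with restriction.\qed
\end{lemma}

\section{A compatible bijection for the prime $3$}

\subsection{Weight two and the proof of Theorem B}
Let $e\geq 3$ be odd and let $\gamma$ be an $e$-core. The irreducible characters of $\fS_e\wr\fS_2$ over products of hooks are
$$[i,j]=(H_i\times H_j)\uparrow\quad(0\leq i<j<e),\qquad E_{2i+x}=\tilde H_i\cdot\sgn^{i+x}\quad(0\leq i<e,\ x=0,1).$$
The set $\cP(e,\gamma,2)$ consists of the $\gamma[m]$ with $0\leq m<2e$, and of the partitions $\langle i,j\rangle$, $i<j$, obtained by the two moves $b_i\to b_i+e$ and $b_j\to b_j+e$. Call a pair $(i,j)$ with $i<j$ \emph{near} if $b_i-b_j<e$. Define
\begin{align*}
\langle i,j\rangle^*&=\begin{cases}[i,j]&\text{if $(i,j)$ is not near},\\ [i+1,j-1]&\text{if $(i,j)$ is near and $j-i\geq3$},\\ E_{i+j}&\text{if $(i,j)$ is near and $j-i\leq2$},\end{cases}\\
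\gamma[m]^*&=\begin{cases}[i,j]&\text{if $(i,j)$ is the near pair of sum $m$ with least $i$},\\ E_m&\text{if there is no near pair of sum $m$}.\end{cases}
\end{align*}

\begin{lemma}\label{l:near}
If $(i,j)$ is near and $\lambda=\langle i,j\rangle$, then $\lambda/\gamma$ lies over $\lambda^*$.
\end{lemma}

\begin{proof}
Put $m=i+j$ and $s=b_i-b_j$. We first find a constituent of $\lambda/\gamma$ with two principal hooks; this is a special case of a construction of Gutschwager \cite{Gu}.

We can reach $\lambda$ by moving $b_j\to b_i+e$ and then $b_i\to b_j+e$. Let $\alpha_1,\alpha_2$ be the arm lengths and $\beta_1,\beta_2$ the leg lengths of these rim hooks, whose sizes are $e+s$ and $e-s$. If $\gamma$ has $z$ beads between $b_j+e$ and $b_i+e$, then $\beta_1=j+z$ and $\beta_2=i-z$. The first move passes the $e-1-i$ gaps between $b_i$ and $b_i+e$, and $\alpha_1+\alpha_2=2e-2-m$. Hence
\begin{equation}\label{e:ineq}
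\beta_1\geq j,\qquad\beta_2\leq i,\qquad\alpha_1\geq e-1-i,\qquad\alpha_2\leq e-1-j.
\end{equation}
Some constituent $\nu$ of $\lambda/\gamma$ lies over $H^{e+s}_{\beta_1}\times H^{e-s}_{\beta_2}$. Since $\lambda/\gamma$ meets only $e+s$ diagonals, (a) and (c) show that $\nu$ contains no hook with more than $e+s$ boxes. So $H^{e+s}_{\beta_1}$ is the first principal hook of $\nu$, and its complement in $\nu$ must be $H^{e-s}_{\beta_2}$. Thus $\nu=(\alpha_1,\alpha_2\mid\beta_1,\beta_2)$ in Frobenius notation.

Let $s_\kappa(x|y)$ be the image of the Schur function $s_\kappa$ under the substitution $p_r\mapsto\sum x_h^r-\sum(-y_h)^r$ for the power sums. With one variable of each kind, $s_\kappa(x|y)=0$ unless $\kappa$ is a hook, and $s_{H^e_l}(x|y)=(x+y)x^{e-1-l}y^l$. The factorization theorem of Berele and Regev \cite{BR} gives
\begin{equation}\label{e:BR}
s_\nu(x_1,x_2|y_1,y_2)=A(x_1,x_2)B(y_1,y_2)\prod_{g,h=1}^2(x_g+y_h),
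\end{equation}
where $A=s_{(\alpha_1-1,\alpha_2)}$ and $B=s_{(\beta_1-1,\beta_2)}$. Here $A$ is the sum of the monomials of degree $2e-3-m$ whose exponent of $x_1$ lies in $[\alpha_2,\alpha_1-1]$. Likewise $B$ is the sum of those of degree $m-1$ whose exponent of $y_1$ lies in $[\beta_2,\beta_1-1]$.

Suppose that $j-i\geq2$. By \eqref{e:BR}, the multiplicity of $H_{i+1}\times H_{j-1}$ in $\nu$ is the coefficient of $x_1^{e-2-i}y_1^{i+1}x_2^{e-j}y_2^{j-1}$ in $(x_1+y_2)(x_2+y_1)AB$. Only the terms $x_1y_1AB$ and $x_2y_2AB$ have the right degrees, and by \eqref{e:ineq} each contributes $1$. So the multiplicity is $2$. This settles the case $j-i\geq3$.

Let $t_l=\langle s_\nu,p_2[s_{H_l}]\rangle$. This is the multiplicity in $\nu$ of $\tilde H_l$ minus that of $\tilde H_l\cdot\sgn$. Evaluation at $(x,-x|y,-y)$ kills the odd power sums and sends $p_{2r}$ to $2p_r(x^2|-y^2)$. It is therefore the adjoint of plethysm with $p_2$, followed by evaluation at $(x^2|-y^2)$. So $s_\nu(x,-x|y,-y)=\sum_lt_l\,s_{H_l}(x^2|-y^2)$, and \eqref{e:BR} gives
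\begin{equation}\label{e:trace}
\sum_l(-1)^lt_l\,x^{2(e-1-l)}y^{2l}=(x^2-y^2)A(x,-x)B(y,-y).
\end{equation}
If $j-i=2$, then $B$ is symmetric of odd degree, so the right side vanishes. Hence both extensions of $H_{i+1}\times H_{i+1}$ occur in $\nu$, and one of them is $E_m$.

Finally let $j=i+1$. The right side of \eqref{e:trace} is now
$$(-1)^{\alpha_2+\beta_2}(x^2-y^2)x^{2(e-2-i)}y^{2i},$$
and $\alpha_2+\beta_2=e-s-1$. If $s$ is odd, then $t_i=(-1)^{i+1}$, so $\nu$ lies over $E_{2i+1}$.

If $s$ is even, then the passage from $\gamma$ to $\lambda$ changes the parity of two beads of equal parity. It therefore cannot be made by adding rim hooks of even size. An element of $\fS_e\wr\fS_2$ outside the base group has only cycles of even length, so $\lambda/\gamma$ vanishes on it by the Murnaghan--Nakayama rule. On the other hand, the successive moves $b_i\to b_i+e$ and $b_j\to b_j+e$ have leg lengths $i$ and $j-1=i$. So $\lambda/\gamma$ lies over $H_i\times H_i$, and hence over both of its extensions.
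\end{proof}

\begin{proof}[Proof of Theorem B]
Fix $m$. If $(i,j)$ is near and $j-i\geq3$, then $(i+1,j-1)$ is near. So the near pairs of sum $m$, if there are any, form a string $(i,j),(i+1,j-1),\dots$ which ends with a pair of difference $1$ or $2$. Our map sends the list $\gamma[m],\langle i,j\rangle,\langle i+1,j-1\rangle,\dots$ term by term to the list $[i,j],[i+1,j-1],\dots,E_m$. It is therefore a bijection.

The rim hook $\gamma[m]/\gamma$ has the constituent $H^{2e}_m$. By \eqref{e:hook1} and \eqref{e:hook2}, this lies over $E_m$ and over every $[i,j]$ with $i+j=m$. If $(i,j)$ is not near, the two moves that define $\langle i,j\rangle$ have leg lengths $i$ and $j$, so $\langle i,j\rangle/\gamma$ lies over $[i,j]$. Lemma~\ref{l:near} covers the remaining partitions.
\end{proof}

\subsection{Arbitrary blocks and the proof of Theorem A}
Let $p=3$ and $e=3^k$, so that $Y_e=\Irr(\fS_3^k)$. We first recover the prime power case \cite[Theorem 3.7]{GTT}. List $Y_e$ as $\theta^e_0,\dots,\theta^e_{e-1}$ by the rule
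$$\theta^3_x=H^3_x,\qquad\theta^{3e}_{3i+x}=\theta^e_i\times(\sgn^iH^3_x)\qquad(0\leq x\leq2).$$
Then $H^e_l$ lies over $\theta^e_l$, by induction on $k$. Indeed, let $v$ be a $(\phi,\xi)$-eigenvector in $H^e_i$ which belongs to $\theta^e_i$. The diagonal group $T_\phi$ acts on $v^{\otimes3}$ by $\xi^3=\xi$, so \eqref{e:hook2} gives the inductive step.

For $a=1$, match $\gamma[l]$ with $\theta_l$. For $a=2$, match $\lambda$ with the image of $\lambda^*$ under
$$[i,j]\mapsto(\theta_i\times\theta_j)\uparrow^{N_e\wr\fS_2},\qquad E_{2i+x}\mapsto\tilde\theta_i\cdot\sgn^{i+x}.$$
This last map is a bijection onto $Y_{2e}$, and it sends each character to a constituent of its restriction. So $(e,1)$ and $(e,2)$ are good, with explicit matchings, and Lemma~\ref{l:layers} proves Theorem~A.\qed

\medskip
All the characters involved are rational-valued, and $\fS_n$ has only inner automorphisms for $n\neq6$. This gives the equivariance claimed in the introduction.

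\begin{example}\label{ex:6}
For $e=3$ and $\gamma=\varnothing$, the hooks $H^6_0,\dots,H^6_5$ are sent to $E_0$, $[0,1]$, $[0,2]$, $[1,2]$, $E_4$, $E_5$. The partitions $(3,3)$, $(3,2,1)$, $(2,2,2)$ are sent to $E_1$, $E_2$, $E_3$.

The character $(3,2,1)$ has degree $16$ and takes the value $-2$ on $P_6\smallsetminus\{1\}$. So it does not lie over $1_{P_6}$. An outer automorphism normalizing $P_6$ fixes this character, and swaps the two $N_6$-orbits of non-trivial characters of $P_6$. Hence it commutes with no compatible bijection.
\end{example}

\section{Restriction to Sylow normalizers for $p\geq5$}

In this section and the next, $p\geq5$ and $e=p^k$ with $k\geq1$.

\subsection{Depth}
The \emph{depth} of a partition is $d(\nu)=|\nu|-\max(\nu_1,\nu_1')$. If $\kappa\subseteq\nu$, then $0\leq d(\nu)-d(\kappa)\leq|\nu|-|\kappa|$. We need three results of Giannelli and Law: they are taken from \cite[Section 3]{GL2}, \cite[Theorem A]{GL1} and \cite[Theorem B]{GL2}, respectively.

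\begin{thm}\label{t:GL}
\begin{enumerate}[\rm(i)]
\item Let $\nu\vdash n_1+\dots+n_r$, and let $d_i$ be integers with $0\leq d_i<n_i/2$. Then $d(\nu)\geq\sum d_i$ if and only if $\nu$ lies over some $\kappa_1\times\dots\times\kappa_r$ with $\kappa_i\vdash n_i$ and $d(\kappa_i)\geq d_i$.
\item A partition $\nu\vdash m$ lies over $1_{P_m}$, unless $m$ is a power of $p$ and $d(\nu)=1$.
\item Let $1\leq j<k$. If $\nu\vdash e$ and $d(\nu)\geq p^{k-j}+p^{k-j-1}$, then $\nu$ lies over every linear character $\phi$ of $P_e$ with $\phi_1=\dots=\phi_{j-1}=1$.
\end{enumerate}
\end{thm}

The exceptions in (ii) have $p'$-degree. So every partition of $m$ lies over some member of $Y_m$.

\begin{lemma}\label{l:path}
Let $\lambda\in\cP(e,\gamma,a)$, and suppose that its quotient has no row or column longer than $r$. Let $t$ and $q\geq1$ be integers with $t\geq re$, $t>ae/2$ and $q^2<ae$. If $\lambda/\gamma$ has at least $q$ non-empty rows and at least $q$ non-empty columns, then it has a constituent $\nu$ with $q\leq\nu_1,\nu_1'\leq t$.

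In particular, if $r=a-h$ with $1\leq h\leq a/2$, then $\lambda/\gamma$ has a constituent of depth at least $he-1$. If $\lambda/\gamma$ is not a rim hook, it has one of depth at least $e-1$.
\end{lemma}

\begin{proof}
We obtain $\lambda$ from $\gamma$ by moving each bead at most $re$ places. So $\lambda_i-\gamma_i\leq t$ for all $i$, and likewise for columns.

The Robinson--Schensted shape $\nu$ of the reading word of a standard tableau of shape $\lambda/\gamma$ is a constituent. Here $\nu_1$ and $\nu_1'$ are the greatest lengths of an increasing and of a decreasing subsequence. We can pass from the tableau filled row by row to the one filled column by column, through standard tableaux, by swapping consecutive entries. Each swap changes $\nu_1$ and $\nu_1'$ by at most one.

Call $\nu$ \emph{tall} if $\nu_1<q$ or $\nu_1'>t$, and \emph{flat} if $\nu'$ is tall. The first shape in our sequence is not flat, and the last is not tall. If every shape were tall or flat, some tall $\nu$ would be followed by a flat one. This $\nu$ would also satisfy $\nu_1'\leq q$ or $\nu_1\geq t$. That forces $ae\leq q^2$, or $t<q$, or $ae\geq2t$, all of which are false.

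For the last assertions take $q=1$ and $t=re+1$. Note that a quotient with a row or column of length $a$ gives a rim hook.
\end{proof}

\subsection{Labels}
The following argument adapts one in \cite[Section 3]{GL1} from the cyclic group of order $p$ to $F$.

Fix a linear character $\phi$ of $P_e$. For each $\kappa\vdash e$, choose a basis of the $\phi$-eigenspace of its Specht module consisting of $T_\phi$-eigenvectors. We call the basis vectors the \emph{$\phi$-labels} of $\kappa$. The \emph{type} of a label is its character of $T_\phi$. Let $u_\phi(\kappa)$ be the number of types that occur; this is the number of members of $Y_e$ which lie over $\phi$ and under $\kappa$. We say that $\kappa$ is \emph{$\phi$-full} if it has at least $p$ labels of every type, and \emph{full} if this holds for all $\phi$.

Let $\nu\vdash pe$. The $\phi^{\times p}$-eigenspace of $P_e^{\,p}$ in $\nu$ is a direct sum of spaces $M_v$, indexed by the words $v=(v_1,\dots,v_p)$ in the $\phi$-labels. If $v_r$ is a label of $\kappa_r$, then $\dim M_v$ is the multiplicity of $\kappa_1\times\dots\times\kappa_p$ in $\nu$. The diagonal group $T_\phi$ acts on $M_v$ by the product $\xi$ of the types of the $v_r$, which we call the type of $v$. The group $F$ permutes the $M_v$ as it permutes the words.

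Let $\phi^+=(\phi,\phi_{k+1})$ be any linear character of $P_{pe}$ over $\phi^{\times p}$. Counting regular modules of $\FF_p$ and of $F$ gives two facts.
\begin{itemize}
\item If $v$ is not constant and $M_v\neq0$, then $\nu$ has a $\phi^+$-label whose type extends $\xi$.
\item If $v$ has trivial stabilizer in $F$, then its orbit contributes at least $\dim M_v$ to the number of $\phi^+$-labels of each type that extends $\xi$.
\end{itemize}
The stabilizer of $v$ is trivial whenever two labels occur exactly once in $v$.

\begin{lemma}\label{l:words}
Suppose that $\nu\vdash pe$ lies over $\kappa_1\times\dots\times\kappa_p$, where every $\kappa_r\vdash e$ lies over $\phi$.
\begin{enumerate}[\rm(i)]
\item If $u_\phi(\kappa_1)\geq2$, then $u_{\phi^+}(\nu)\geq u_\phi(\kappa_1)$.
\item If $u_\phi(\kappa_r)\geq4$ for $r=2,3,4$, then $u_{\phi^+}(\nu)\geq|T_{\phi^+}:T_\phi|\,u_\phi(\kappa_1)$.
\item If $\kappa_1$ and $\kappa_2$ are $\phi$-full, then $\nu$ is $\phi^+$-full.
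\end{enumerate}
\end{lemma}

\begin{proof}
We always take $v_r$ to be a label of $\kappa_r$.

(i) Fix $v_2,\dots,v_p$, with $v_2\neq v_3$ if all the $\kappa_r$ are equal. Then every choice of $v_1$ gives a non-constant word.

(ii) Fix $v_5,\dots,v_p$, using at most one label of each partition. Choose $v_2,v_3,v_4$ different from these and from each other. For every choice of $v_1$, at least two labels occur exactly once.

(iii) Fix $v_3,\dots,v_p$, using at most one label of each partition. Given $\xi$, there are at least $(p-1)(p-2)$ choices of distinct new labels $v_1,v_2$ for which $v$ has type $\xi$. These words have trivial stabilizer. An element of $F$ carrying one of them to another preserves $\{1,2\}$, so each orbit contains at most two of them. Finally, $(p-1)(p-2)/2\geq p$.
\end{proof}

Let $\Theta_j\subseteq Y_e$ consist of the characters over some $\phi$ with $\phi_1=\dots=\phi_{j-1}=1$. Thus $\Theta_1=Y_e$ and $|\Theta_j|=e(1-1/p)^{j-1}$. For $1\leq a<p$, let $\Theta_j(a)$ be the set of members of $Y_{ae}$ that lie over a product of $a$ members of $\Theta_j$.

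\begin{lemma}\label{l:univ}
Suppose that $\nu\vdash ae$ lies over $\kappa_1\times\dots\times\kappa_a$, where each $\kappa_r\vdash e$ is $\phi$-full for all $\phi$ with $\phi_1=\dots=\phi_{j-1}=1$. Then $\nu$ lies over every member of $\Theta_j(a)$.
\end{lemma}

\begin{proof}
Decompose each Specht module of $\fS_e$ into irreducible $N_e$-modules, and use these summands as letters. Given $\theta_1,\dots,\theta_a\in\Theta_j$, we can choose $a$ distinct letters, the $r$-th lying in $\kappa_r$ and affording $\theta_r$. This word has trivial stabilizer in $\fS_a$. As above, it follows that $(\theta_1\times\dots\times\theta_a)\uparrow^{N_e\wr\fS_a}$ is a summand of the restriction of $\nu$.
\end{proof}

\subsection{Counting constituents}

\begin{lemma}\label{l:largep}
Let $p$ be sufficiently large. Then every $\nu\vdash p$ with $d(\nu)\geq3$ lies over all members of $\Irr(F)$, and every $\nu\vdash e$ with $d(\nu)\geq4e/p$ is full.
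\end{lemma}

\begin{proof}
Let $\chi$ be the character of $\nu\vdash p$, where $d=d(\nu)\geq3$. We claim that $\sum_{1\neq g\in F}|\chi(g)|=o(\chi(1))$ as $p\to\infty$, uniformly in $\nu$. A $p$-cycle contributes at most $1$. Any other $g\neq1$ has one fixed point and $r$ cycles of a common length $h\geq2$.

If $d\leq5$, then $\chi(1)\asymp p^d$. Up to sign, $\chi(g)$ is given by one of finitely many character polynomials. These have degree at most $d$ when the number of $i$-cycles is given degree $i$. So $\chi(g)=O(p^{d/2})$ for the $O(p)$ elements with $h\leq5$, and $\chi(g)=O(1)$ for the others. The claim follows in this case.

If $d\geq6$, apply Theorem~\ref{t:GL}(i) with six nearly equal $n_i$ and all $d_i=1$. This gives $\chi(1)\geq(p/6-2)^6$. For $\kappa\vdash p-1$, the bound of Fomin and Lulov \cite{FL} and Stirling's formula give
$$|\chi^\kappa(g)|\leq r!\,h^r\big(\chi^\kappa(1)/(p-1)!\big)^{1/h}\leq3\sqrt{p\,\chi^\kappa(1)}.$$
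As $\nu$ has at most $\sqrt{2p}$ removable boxes, $\chi(g)=O(p^{3/4}\chi(1)^{1/2})$. The sum is thus $O(p^{11/4}\chi(1)^{1/2})$, and the claim follows again.

Hence each $\tau\in\Irr(F)$ has multiplicity $(1+o(1))\tau(1)\chi(1)/|F|$. This is positive, and it is at least $p$ when $d\geq4$. The statement for general $e$ follows by induction on $k$ from Theorem~\ref{t:GL}(i) and Lemma~\ref{l:words}(iii).
\end{proof}

\begin{lemma}\label{l:u}
Let $u(e)$ be the minimum of $u_1(\nu)$ over all $\nu\vdash e$ with $d(\nu)\geq2$. Then $u(e)\to\infty$ as $e\to\infty$ through the powers of all primes $p\geq5$.
\end{lemma}

\begin{proof}
The orbits of $P_e$ on ordered pairs of distinct points of $\FF_p^k$ are indexed by the last coordinate $i$ in which the points differ, together with the difference in that coordinate. For each $i$ they afford the regular character of the $i$-th factor of $T$, and reversing a pair acts as $-1\in\FF_p^\times$. The symmetric and antisymmetric parts of the permutation character on pairs are $(e-2,2)+H_1+H_0$ and $H_2+H_1$. So the non-trivial even characters of each factor of $T$ are types of $(e-2,2)$, and the odd ones are types of $H_2$. Twisting by the sign if necessary, we get $u_1(\nu)\geq k(p-3)/2$ whenever $d(\nu)=2$. With Lemma~\ref{l:largep}, this settles the case $k=1$.

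Let $k\geq2$ and $j=\lfloor k/2\rfloor$. We may assume that $j(p-3)/2\geq2$. If $d(\nu)\geq2$, then $\nu$ contains a partition $\kappa^j\vdash p^j$ of depth $2$, since it has a row or column of length at least $p^j$. Choose $\kappa^j\subseteq\dots\subseteq\kappa^k=\nu$ with $\kappa^i\vdash p^i$. Each $\kappa^{i+1}$ lies over some $\kappa^i\times\sigma$, and $\sigma$ lies over the trivial character of $P_{p^i}^{\,p-1}$ by Theorem~\ref{t:GL}(ii). So Lemma~\ref{l:words}(i) applies at each step, and $u_1(\nu)\geq j(p-3)/2$.
\end{proof}

\begin{proposition}\label{p:linear}
For every $C\geq1$ there is $\eta>0$, independent of $p$ and $e$, with the following property. If $\nu\vdash e$ and $2\leq d\leq\min(d(\nu),\eta e)$, then $\nu$ lies over at least $Cd$ members of $Y_e$.
\end{proposition}

\begin{proof}
Choose $L\geq\max(C,10)$ such that $u(f)\geq10C$ for $f\geq L$, and such that Lemma~\ref{l:largep} holds for $p\geq L$. Put $\eta=L^{-2}$. Then $e\geq L$, which settles the case $d<10$.

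Otherwise let $10p^i\leq d<10p^{i+1}$ and $f=e/p^{i+1}$, so that $fp\geq10L^2$. If $f=1$, then $\nu$ is full by Lemma~\ref{l:largep}, and $e\geq Cd$. So assume that $f\geq p$. Then $f\geq L$.

Let $0\leq s\leq i$, and let $\kappa\vdash fp^{s+1}$ have depth at least $10p^s$. Let $\phi$ be obtained from $1_{P_f}$ by appending $s+1$ entries, of which $z$ are trivial. We claim that $u_\phi(\kappa)\geq u(f)(p-1)^z$.

For $s=0$, the partition $\kappa$ lies over a product of five partitions of $f$ of depth at least $2$ and a partition of $(p-5)f$. The latter lies over the trivial character of $P_f^{\,p-5}$, so Lemma~\ref{l:words}(ii) applies. For $s>0$, it lies over a product of $p$ partitions of $fp^s$ of depth at least $10p^{s-1}$, and the same lemma gives the inductive step.

Take $s=i$ and sum over the $N_e$-orbits of these $\phi$. We find at least $u(f)p^{i+1}\geq Cd$ members of $Y_e$ under $\nu$.
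\end{proof}

\subsection{Large powers of a fixed prime}

\begin{lemma}\label{l:fullhook}
If $k\geq2$, then some hook partition of $e$ is full.
\end{lemma}

\begin{proof}
By \eqref{e:hook1} and Lemma~\ref{l:words}(iii), it suffices to show that $H^{p^2}_{p+6}$ is full. Let $A$ be $\{1,2\}$ or $\{1,2,3\}$. An element of $F$ which fixes $0$ and preserves $A$ fixes the non-zero sum of the elements of $A$, and so is trivial. Hence a word has trivial stabilizer if it uses labels of one partition at $0$, of a second on $A$, and of a third elsewhere. Distinct words of the same such pattern lie in distinct orbits. Let $\phi\in\Irr(P_p)$.

If $\phi\neq1$, then $T_\phi=1$, and $H_1,H_2,H_3$ lie over $\phi$. Use $H_3$ at $0$, $H_2$ on $\{1,2\}$, and $H_1$ elsewhere. The leg lengths sum to $p+4$, so $\dim M_v=\binom{p-1}2\geq p$ by \eqref{e:hook1}.

If $\phi=1$, use $H_{p-1}$ at $0$, $H_2$ on $A$, and $H_0$ elsewhere. The leg lengths sum to $p+3$ or $p+5$, so $\dim M_v\geq p-1$. Every odd character of $\FF_p^\times$ is a type of $H_2$. So, for one of the two choices of $A$, any given $\xi$ is the type of at least $(p-1)/2\geq2$ such words. As $2(p-1)\geq p$, we are done.
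\end{proof}

\begin{proposition}\label{p:rich}
Fix $p$ and $j\geq1$, let $1\leq a<p$, and let $e$ be sufficiently large. If $\nu\vdash ae$ satisfies $\nu_1,\nu_1'\geq\sqrt e/2$ and $d(\nu)\geq\frac54ae/p^j$, then $\nu$ lies over every member of $\Theta_j(a)$.
\end{proposition}

\begin{proof}
Put $f=p^{j+1}$. Divide the $ae$ points into $a$ sets of size $e$, and keep dividing each set into $p$ equal sets until size $f$ is reached. Mark the sets of size $e$, and recursively mark two of the $p$ subsets of each marked set. The marked sets of size $f$ contain $s=a2^{k-j-1}f$ points in total, and $s=o(\sqrt e)$ because $p>4$.

Let $\kappa\vdash f$ be a full hook. By \eqref{e:hook1}, some hook $H$ of size $s$ lies over $\kappa^{\times s/f}$. As $H\subseteq\nu$, the partition $\nu$ lies over some $H\times\sigma$, and $d(\sigma)\geq d(\nu)-s\geq(p+1)ae/f$. By Theorem~\ref{t:GL}(i), $\nu$ therefore lies over a product which has $\kappa$ on each marked set of size $f$, and a partition of depth at least $p+1$ on each unmarked one.

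Choose a chain of irreducible characters of the intermediate Young subgroups between this product and $\nu$. This attaches a partition to each of our sets. Consider only characters $\phi$ with $\phi_1=\dots=\phi_{j-1}=1$. The partition on an unmarked set of size $fp^i$ has depth at least $(p+1)p^i$, so it lies over all such $\phi$ by Theorem~\ref{t:GL}(iii). By Lemma~\ref{l:words}(iii) and induction, the partitions on marked sets are $\phi$-full for all such $\phi$. Now apply Lemma~\ref{l:univ}.
\end{proof}

\section{A matching theorem}

Small layers need not be good. We get round this by matching them together with the largest layer.

Let $\gamma$ be a $p$-core and let $m\geq0$ be a multiple of $p$. Let $X_0$ be the set of height zero partitions with core $\gamma$ and weight $m/p$, and put $K=|X_0|=|Y_m|$. Write $\kappa^\circ$ for the partition obtained from $\kappa$ by deleting its first row and first column. Call $\psi\in Y_m$ \emph{hooked} if some hook lies over it.

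\begin{lemma}\label{l:hooked}
At least $9K/10$ members of $Y_m$ are hooked. To the other members $\psi$ one can assign pairwise disjoint three-element sets $Z_\psi\subseteq X_0$ with the following property. For each $\delta\in Z_\psi$ there are $\kappa\vdash m$ over $\psi$ and a constituent $\sigma$ of $\delta/\gamma$ with $\kappa^\circ\subseteq\sigma^\circ$.
\end{lemma}

\begin{proof}
For any partition $\kappa$ and hook $H$, some partition over $\kappa\times H$ is obtained by lengthening the first row and column of $\kappa$. So we may study the factors of $Y_m$ separately.

A member $\psi$ of $Y_{ap^i}$ is labelled by partitions $(\mu_\theta)_{\theta\in Y_{p^i}}$ of total size $a$. The Schur functor of its induced character is $V\mapsto\bigotimes_\theta S_{\mu_\theta}(S_\theta V)$, where $S_\theta$ is the Schur functor of $\theta\uparrow^{\fS_{p^i}}$. Take the graded superspace $V=\mathbb C^{1|1}\oplus W$, with the first summand in degree $0$, and with $W$ even, of large dimension and in degree $1$. The lowest degree occurring in $S_\kappa V$ is $|\kappa^\circ|$.

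Let $r_\theta$ be the total multiplicity of $\theta$ in all hooks. The degree $0$ part of $S_\theta V$ has dimension $r_\theta|r_\theta$, and its degree $1$ part is large if $r_\theta\geq1$. So $S_\mu(S_\theta V)$ is non-zero in degree $0$ if $r_\theta^2\geq|\mu|$, and it is non-zero in degree $|\mu^\circ|$ if $r_\theta\geq1$.

For $i\geq2$ we have $r_\theta\geq p$ by Lemma~\ref{l:fullhook}, so $\psi$ is hooked. Let $i=1$. The sum of all hooks takes the value $\det(1+g\mid V_p)$ at $g\in F$. This is $2^{p-1}$ at the identity and $1$ at a $p$-cycle. At an element of order $h\mid p-1$ it is $0$ for even $h$, and $2^{(p-1)/h}$ for odd $h$. It follows that $r_\theta\geq1$ for $p=5,7$, that $r_\theta\geq2^{10}/110-4>5$ for $p=11$, and that
$$r_\theta\geq\frac{2^{p-1}}{p(p-1)}-2^{(p-1)/3}>\sqrt p\qquad\text{for }p\geq13.$$

So $\psi$ is hooked unless $i=1$, $p\leq7$ and some $\mu_\theta$ is not a hook. Call such a $\psi$ exceptional. Counting tuples of partitions gives the following table.
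$$\begin{array}{l|cccc}(p,a)&(5,4)&(7,4)&(7,5)&(7,6)\\\hline|Y_{ap}|&190&490&1547&4522\\\text{exceptional}&5&7&56&308\end{array}$$
This proves the first assertion. Each exceptional $\psi$ lies under some $\kappa$ with $|\kappa^\circ|\leq1$, apart from the $14$ with $p=7$ and a component $(3,3)$ or $(2,2,2)$. For these we get $|\kappa^\circ|\leq2$.

Now let $\delta\in\cP(p,\gamma,a)$. Every connected component of $\delta/\gamma$ has size divisible by $p$. If all constituents of $\delta/\gamma$ are hooks, then by \S\ref{s:skew}(b) it has at most one row and at most one column of length greater than $1$. So it is a rim hook, or it has two components, a row and a column. This accounts for fewer than $(p+1)a\leq48$ partitions $\delta$.

Next let $(p,a)=(7,6)$. Consider the $105$ partitions $\delta$ whose quotient has one component $(2)$ and four components $(1)$. The $42$ boxes of $\delta/\gamma$ lie in rows of length at most $14$ and in columns of length at most $7$. Suppose that no constituent contains $(3,3)$. Then at most one row has length greater than $2$, and at most two columns have length greater than $1$. Any box outside these lies in a row of length $2$, to the right of the top box or to the left of the bottom box of one of the two columns. This allows at most $14+14+4$ boxes, a contradiction. So $105$ diagrams $\delta/\gamma$ have a constituent containing $(3,3)$. By conjugation, $105$ have one containing $(2,2,2)$.

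We can therefore choose disjoint triples in $\cP(p,\gamma,a)$ greedily, first for the $14$ special characters and then for the other exceptional ones. Finally, each possible first layer extends to a member of $X_0$ in the same number of ways as each member of $Y_{ap}$ extends to a member of $Y_m$. So the triples lift to disjoint triples in $X_0$.
\end{proof}

Now let $e=p^k>m$ and $1\leq a<p$. Suppose that an $e$-core $\bar\delta$ is given for each $\delta\in X_0$, and put
$$X=\{(\delta,\lambda)\mid\delta\in X_0,\ \lambda\in\cP(e,\bar\delta,a)\},\qquad Y=Y_{m+ae}=Y_m\times Y_{ae}.$$
Then $|X|=|Y|$. For each $x=(\delta,\lambda)\in X$, let $\chi_x$ be a character of $\fS_{m+ae}$ which lies over every constituent of $\delta/\gamma\times\lambda/\bar\delta$.

\begin{thm}\label{t:match}
The family $(\chi_x)_{x\in X}$ can be matched in each of the following cases:
\begin{enumerate}[\rm(I)]
\item $p$ exceeds an absolute constant, $m\in\{0,p\}$ and $m+ae>p$;
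\item $e$ is sufficiently large in terms of $p$ and $m$.
\end{enumerate}
\end{thm}

\begin{proof}
Call the members of $Y$ under $\chi_x$ the \emph{neighbours} of $x$, and let $n(x)$ be their number. We assign distinct neighbours to the elements of $X$ one at a time. An element $x$ can certainly be treated if $n(x)$ is at least the number of elements treated so far, including $x$.

Let $d(x)$ be the largest depth of a constituent of $\chi_x$. The layers of $x$ are $\lambda/\bar\delta$ and the layers of $\delta$. Every constituent of a layer is contained in a constituent of $\chi_x$. So, by Lemma~\ref{l:path}, if $d(x)\leq d\leq e-2$, then $\lambda=\bar\delta[l]$ with $d(H_l)\leq d$. Hence
\begin{equation}\label{e:count}
|\{x\mid d(x)\leq d\}|\leq2(d+1)K\qquad(d\leq e-2).
\end{equation}

To bound $n(x)$ from below, we use Theorem~\ref{t:GL}(i) to distribute the depth $d(x)$ among the factors of $\fS_m\times\fS_e^a$. Each factor of the resulting product lies over at least one member of $Y_m$ or $Y_e$. A choice $(\psi,\theta_1,\dots,\theta_a)$ of such members gives a neighbour of $x$, and this neighbour determines $\psi$ and the multiset $\{\theta_1,\dots,\theta_a\}$.

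Put $C=100$ in case (I) and $C=3K$ in case (II). Take $\eta<1/2$ as in Proposition~\ref{p:linear}, with $\eta<1/p$ in case (II). Placing depth $d$ on one factor $\fS_e$ gives
\begin{equation}\label{e:nbrs}
n(x)\geq Cd\qquad\text{for integers }2\leq d\leq\min(d(x),\eta e).
\end{equation}

\smallskip
\textbf{Step 1: the elements with $d(x)\leq1$.}
By Lemma~\ref{l:path}, all layers of such an $x$ are rim hooks. Let their sizes be $n_i$ and their leg lengths $l_i$; the latter determine $x$. A partition of depth at most $1$ lies over $\prod H^{n_i}_{l_i}$. So either $\sum l_i\leq1$ or $\sum(n_i-1-l_i)\leq1$.

In the first case assign $\prod\psi_i$ to $x$, where $\psi_i=1$ if $l_i=0$. If $l_i=1$, let $\psi_i$ be the constituent of the natural permutation character that lies over the character $\rho$ of a top factor $F$. In the second case use the sign twists of these characters.

The base groups of the wreath products in $N_{m+ae}$ together have a quotient $F^s$, and $s\geq2$ because $m+ae>p$. The characters used in the first case lie over characters of $F^s$ with at most one entry $\rho$ and all other entries trivial. In the second case the other entries equal $\sgn\neq1$. So all the assigned characters are distinct.

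\smallskip
\textbf{Step 2: case {\rm(I)}.}
We treat the remaining elements in order of increasing $d(x)$.

At most $12^2$ elements have $d(x)\leq5$, since each of their at most two layers is one of $12$ rim hooks. Those with $d(x)\geq2$ have $n(x)\geq200$ by \eqref{e:nbrs}.

From now on we place depth $3$ on $\fS_m$ if $m=p$. By Lemma~\ref{l:largep}, this makes all $K$ members of $Y_m$ available. If $6\leq d(x)\leq\eta e$, we obtain $n(x)\geq KC(d(x)-3)\geq2(d(x)+1)K$. This suffices by \eqref{e:count}.

Suppose that $\eta e<d(x)<4ae/p+3$. As $p$ is large, this forces $a\geq10$. All elements treated so far, including $x$, have depth less than $5e-1$. By Lemma~\ref{l:path}, their quotients have a row or column of length at least $a-4$. There are $O(Ke^5)$ such elements, with an absolute implied constant. On the other hand $d(x)\geq24e/p+3$, so we can make six factors full. This gives $n(x)\geq K\binom e6$, which suffices.

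Finally, if $d(x)\geq4ae/p+3$, then every member of $Y$ is a neighbour of $x$, by Lemmas~\ref{l:largep} and~\ref{l:univ}. This completes case (I).

\smallskip
\textbf{Step 3: wide elements in case {\rm(II)}.}
Call $x=(\delta,\lambda)$ \emph{$j$-wide} if $\lambda/\bar\delta$ has a constituent $\nu$ with $\nu_1,\nu_1'\geq\lfloor\sqrt e\rfloor$ and $d(\nu)\geq\frac32ae/p^j$. \emph{Wide} means $1$-wide. For bounded $j$ and large $e$ we claim:
\begin{itemize}
\item[$(*)$] if $x$ is $j$-wide, and $\psi\in Y_m$ is hooked or $\delta\in Z_\psi$, then all members of $\{\psi\}\times\Theta_j(a)$ are neighbours of $x$.
\end{itemize}
Indeed, in both cases there are $\kappa$ over $\psi$ and a constituent $\sigma$ of $\delta/\gamma$ with $\kappa^\circ\subseteq\sigma^\circ$. Some constituent $\nu^+$ of $\chi_x$ contains both $\sigma$ and $\nu$. Its first row and column are longer than $m$, so $\kappa\subseteq\nu^+$. Thus $\nu^+$ lies over some $\kappa\times\nu^-$, where $\nu^-$ is obtained from $\nu^+$ by removing $m$ boxes. Proposition~\ref{p:rich} applies to $\nu^-$ and proves $(*)$.

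If $a=1$, then $\lambda=\bar\delta[l]$, and we put $s(x)=d(H_l)\leq d(x)$. Then $x$ is $j$-wide whenever $s(x)\geq\frac32e/p^j$.

If $a\geq2$, then $|\cP(e,\bar\delta,a)|\sim e^a/a!$. All but $o(e^a)$ of its members arise from $a$ moves $b_i\to b_i+e$ with distinct indices $i\in[\sqrt e,e-\sqrt e]$. These give wide elements, by Lemma~\ref{l:path} with $r=1$, $t=\lfloor ae/2\rfloor+1$ and $q=\lfloor\sqrt e\rfloor$.

Since $1-3/p>1/3$, in both cases each $\delta$ occurs in more than $|Y_{ae}|/3$ wide elements.

\smallskip
\textbf{Step 4: the matching in case {\rm(II)}.}
First treat the elements with $2\leq d(x)\leq\eta e$ in order of increasing $d(x)$. This is possible by \eqref{e:count} and \eqref{e:nbrs}. No element treated so far is wide, because $\eta<1/p$.

Next we treat the other elements that are not wide. If $a\geq2$, there are only $o(e^a)$ non-wide elements in all. Placing depth $\lfloor\eta e/a\rfloor$ on each factor $\fS_e$ gives $n(x)\geq\lfloor\eta e/a\rfloor^a/a!$, which suffices.

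If $a=1$, proceed in order of increasing $s(x)$. When $s(x)\leq\eta e$, at most $2(\lfloor\eta e\rfloor+1)K$ elements have been reached, and \eqref{e:nbrs} suffices. Otherwise $\frac32e/p^j\leq s(x)<\frac32e/p^{j-1}$ for some bounded $j\geq2$. Then at most $(3e/p^{j-1}+2)K$ elements have been reached, while $(*)$ gives
$$n(x)\geq\tfrac9{10}K|\Theta_j|\geq\tfrac{18}5Ke/p^{j-1}.$$

Only wide elements remain. For each $\psi$ that is not hooked, more than $|Y_{ae}|$ of them have $\delta\in Z_\psi$. By $(*)$, we can assign all unused members of $\{\psi\}\times Y_{ae}$ to some of these. After that, every unused member of $Y$ is a neighbour of every remaining element, again by $(*)$. This completes the matching.
\end{proof}

\section{Proofs of Theorem C and Corollary D}

By \cite[Theorem 3.5]{GMT} and Theorem~A, we may assume in Theorem~C that $p\geq5$.

\subsection{Blocks of weight at least two}
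Let $B$ have core $\gamma$ and weight $w\geq2$. Let $ae$ be the leading term of the $p$-adic expansion of $pw$, and let $p_0$ be the constant in Theorem~\ref{t:match}(I).

If $p>p_0$, then Theorem~\ref{t:match} with $m=0$ shows that all pairs other than $(p,1)$ are good. In this case put $m=p$ if $a_1=1$, and $m=0$ otherwise.

If $p\leq p_0$, the same theorem gives a power $e_0$ of $p$ such that all pairs $(p^k,a')$ with $p^k\geq e_0$ are good. In this case let $m$ be the remainder of $pw$ modulo $e_0$. There are finitely many possibilities for $(p,m)$. So we can choose $c$ such that $pw\geq c$ makes $e\geq e_0$ large enough for case (II).

In both cases the layers that make up $m'=pw-m-ae$ are good. Fix $\psi'\in Y_{m'}$. The matchings of these layers extend each $\delta\in X_0$ to a unique $e$-core $\bar\delta$ for which the added layers are matched with $\psi'$. For $\lambda\in\cP(e,\bar\delta,a)$, let $\chi_{(\delta,\lambda)}$ be the character of $\fS_{m+ae}$ on the multiplicity space of $\psi'$ in $\lambda/\gamma$. It lies over every constituent of $\delta/\gamma\times\lambda/\bar\delta$.

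Theorem~\ref{t:match} now matches these partitions $\lambda$ with $Y_m\times\{\psi'\}\times Y_{ae}$. As $\psi'$ varies, each member of $\Irr_0(B)$ occurs exactly once. This proves Theorem~C(i).\qed

\subsection{Weight one}
We saw in the introduction that no compatible bijection exists when $n=p$, and there is nothing to prove when $n<p$. Part (i) covers all large $n\geq2p$. After enlarging $c$, it remains to prove (ii) for $n=p+r$, where $0<r<p$ and $p$ is large.

Here $N_n=\fS_r\times F$. We shall divide $\Irr_{p'}(\fS_n)$ into sets $X_\gamma$ of size $p$, indexed by the partitions $\gamma\vdash r$, such that each family $(\lambda/\gamma)_{\lambda\in X_\gamma}$ can be matched. By Lemmas~\ref{l:largep} and~\ref{l:u}, the following condition suffices:
\begin{itemize}
\item[$(\dagger)$] three members of the family lie over $1$, $\sgn$ and $\rho$ respectively; all the others have a constituent of depth at least $2$; and all but at most four of those have one of depth at least $3$.
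\end{itemize}

Start with $X_\gamma=\{\gamma[0],\dots,\gamma[p-1]\}$. Then $(\dagger)$ holds as soon as $\gamma[1]/\gamma$ or $\gamma[p-2]/\gamma$ has a constituent of depth at least $2$. It even holds with three in place of four.

Put $g=\gamma_1-\gamma_2$. If $g\leq p-2$, then $\gamma[1]=(\gamma_2+p-1,\gamma_1+1,\gamma_3,\dots)$, and the rows of $\gamma[1]/\gamma$ have lengths $p-1-g$ and $g+1$. So $(\dagger)$ holds if $1\leq g\leq p-3$, or if the same is true for $\gamma'$. Two cases remain.

\smallskip
\textbf{(i)} \emph{$\gamma$ is $(r)$ or $(1^r)$, and $r\geq p-2$.} Exchange $\lambda=(1^r)[1]=(p,2,1^{r-2})$ and $\lambda'=(r)[p-2]$ between the two sets. By Pieri's rule, $\lambda/(r)$ has the constituent $(3,1^{p-3})$, of depth $2$. The conjugate statement holds for $\lambda'/(1^r)$. So both sets now satisfy $(\dagger)$.

\smallskip
\textbf{(ii)} \emph{$\gamma_1=\gamma_2$ and $\gamma_1'=\gamma_2'$.} Let $(s,t)$ be the last box of the last row of $\gamma$. Then $s,t\geq2$ and $st<p$. Form $\bar\gamma$ by moving this box to the end of the first row. The map $\gamma\mapsto\bar\gamma$ is injective, and $\bar\gamma_1-\bar\gamma_2\in\{1,2\}$.

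Let $\beta$ be the $s$-th bead of $\bar\gamma$. There are $t-1$ gaps below it and $s-1$ beads above it. So the move $b\to b+p$ is possible for at least $p-s-t+2>p/2$ of the integers $b\in(\beta-p,\beta]$. Each such move lengthens row $s$. Hence some $\mu=\bar\gamma[l]$ with $4\leq l\leq p-5$ contains $\gamma$.

Exchange $\mu\in X_{\bar\gamma}$ and $\gamma[1]\in X_\gamma$. The diagram $\mu/(\gamma\cup\bar\gamma)$ is a rim hook with one box removed. So it has the constituent $H^{p-1}_{l-1}$ or $H^{p-1}_l$, and $\mu/\gamma$ has a constituent of depth at least $3$. The longest row of $\gamma[1]/\bar\gamma$ has length $p-2$, so this diagram has a constituent of depth $2$. Both sets now satisfy $(\dagger)$.

\smallskip
No set is involved in two exchanges. This completes the proof of Theorem~C.\qed

\begin{proof}[Proof of Corollary D]
A compatible bijection does not increase degrees. So, by Theorems A and C, only blocks of weight one remain, and we may assume that $p\geq5$. For these, send $\gamma[1]$ to its constituent $\gamma\times\rho$. Send the other $\gamma[l]$, in any order, to the characters $\gamma\times\xi$ with $\xi$ linear. Since $\gamma\subseteq\gamma[l]$, no degree increases.
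\end{proof}

\begin{example}\label{ex:5}
Let $p=5$. The two linear characters of $F$ of order $4$ lie under only one partition of $5$, namely $(3,1,1)$. The only partition of $6$ of $5'$-degree that contains it is $(3,2,1)$, and the only such partitions of $7$ are $(3,3,1)$ and $(3,2,2)$. So two members of $Y_6$ compete for one character, and four members of $Y_7$ compete for two. Hence neither $\fS_6$ nor $\fS_7$ has a compatible McKay bijection for the prime $5$.
\end{example}

\end{document}
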